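\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,mdframed}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{rem}[defi]{Remark}
\DeclareMathOperator{\divop}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\par\medskip\noindent$\diamond$ {\sc Step #1}: #2\\}
\allowdisplaybreaks

\title[Kuramoto-type flows with arbitrary data]{Heterogeneous Kuramoto-type flows with arbitrary data: equilibria and uniform-in-time mean-field limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Kuramoto-type equation with weakly singular coupling of order $\alpha\in(0,1)$, the first-order form of a Cucker--Smale-type model. Peszek and Poyato proved convergence to equilibrium and a uniform-in-time mean-field limit for compactly supported data. We obtain three extensions. 1) No assumption on the data is needed. In a suitable moving frame, every probability measure on $\RR^{2d}$ generates a unique solution, which converges to equilibrium and depends continuously on its datum, uniformly in time. 2) In quadratic transport distances these conclusions hold exactly when the natural velocities have a moment of order $2/(1-\alpha)$. Under higher moments we find the optimal decay and stability exponents. 3) For independent samples, a finite moment gives the mean-field rate $N^{-1/2}$, uniformly in time.
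\end{abstract}

\maketitle

\section{Introduction}

Several alignment models of Cucker--Smale type can be integrated once in time. The result is a first-order system in which each agent keeps a natural velocity $\omega_i\in\RR^d$:
\begin{equation}\label{particles}
\dot x_i=\omega_i-\frac1N\sum_{k=1}^N F(x_i-x_k),\qquad F(x):=\frac K\beta\,\frac{x}{|x|^{\alpha}}.
\end{equation}
Throughout, $K>0$, $\alpha\in(0,1)$ and $\beta:=1-\alpha$. Thus $F=K\nabla W$ for the convex potential $W(x)=|x|^{2-\alpha}/((2-\alpha)\beta)$. The associated kinetic equation is
\begin{equation}\label{kinetic}
\partial_t\mu+\divop_x\big((\omega-F*\rho_t(x))\,\mu\big)=0,\qquad t\ge0,\quad(x,\omega)\in\RR^{2d},
\end{equation}
where $\rho_t$ is the $x$-marginal of $\mu_t$. The $\omega$-marginal $\nu$ is constant in time.

{\sc J. Peszek} and {\sc D. Poyato} \cite{PP} built a theory of gradient flows for the fibered distance $W_{2,\nu}$ (their Theorem A) and applied it to \eqref{kinetic} (their Theorem B). Theorem B gives well-posedness for data with finite second moments. For \emph{compactly supported} data it also gives exponential convergence to equilibrium, as well as uniform-in-time stability and a mean-field limit in the adapted Wasserstein distance $AW_2$. The support enters because $D^2W$ vanishes at infinity, so that the contraction rate is a negative power of the diameter.

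Our objective is to remove this hypothesis from Theorem B, and we pursue three goals. First, we treat all probability measures. Second, we determine exactly when the conclusions hold in the quadratic distances of \cite{PP}, and at which rates. Third, we quantify the mean-field limit for independent samples.

The closest earlier results, besides \cite{PP}, are the one-dimensional theory of {\sc Y.-P. Choi} and {\sc X. Zhang} \cite{CZ} and the transfer of Theorem B to the second-order model in \cite{PP2}, where the long-time statements again require compact support. For the classical Cucker--Smale model with unbounded support, {\sc S.-Y. Ha} and {\sc X. Wang} \cite{HW} studied flocking. With {\sc W. Yoon} \cite{HWY} they showed that uniform Lipschitz stability fails for that model, and recovered it for a modified communication weight. Here the model is unchanged. Lipschitz stability fails for it too, but uniform-in-time continuity always holds. We do not revisit Theorem A, whose convexity hypothesis is addressed by the metric generation results in \cite{Sa,La}.

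Section \ref{S-prelim} collects the preliminaries. Sections \ref{S-wp} and \ref{S-long} are devoted to the first goal, Section \ref{S-quad} to the second and Section \ref{S-chaos} to the third.

\subsection{Main goal 1: arbitrary probability measures}

The convolution in \eqref{kinetic} requires a moment of order $\beta$. Relative velocities require none, because $F$ is globally $\beta$-H\"older. We therefore follow a massless agent that starts at the origin with zero natural velocity. In its frame, \eqref{kinetic} becomes
\begin{equation}\label{relative}
\begin{aligned}
&\partial_t\mu+\divop_x\big((\omega-G[\mu_t](x))\,\mu\big)=0,\\
&G[\mu](x):=\int_{\RR^{2d}}H(x,x')\,d\mu(x',\omega'),\qquad H(x,y):=F(x-y)-F(-y).
\end{aligned}
\end{equation}
This makes sense for every probability measure. For the data considered in \cite{PP}, the two equations differ only by a time-dependent translation (Remark \ref{R-frames}).

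\medskip
\begin{mdframed}
{\bf Theorem I.} For every $\mu_0\in\PP(\RR^{2d})$, equation \eqref{relative} has a unique global solution. It converges to the unique equilibrium with the same $\omega$-marginal. If $\mu_0^j\to\mu_0$ narrowly, then $\mu^j_t\to\mu_t$ narrowly, uniformly in $t\ge0$. See Theorems \ref{T-wp} and \ref{T-long} for the precise statements.
\end{mdframed}
\medskip

In particular, the uniform-in-time mean-field limit holds almost surely for independent samples of any law. Such samples need not converge in $AW_2$, even under compact support, as is recalled in \cite[Section 5]{PP}.

\begin{rem}
Theorem I does not follow from \cite{PP} by truncation. Discarding a mass $\varepsilon$ beyond radius $s$ perturbs the force by up to $\varepsilon s^\beta$, against a contraction rate $s^{-\alpha}$. The resulting error $\varepsilon s$ diverges for heavy tails. Moreover, the energy may be infinite, and there is no comparison principle when $d\ge2$. We prove uniqueness by using that fast agents spend little time near slow ones. We prove convergence by a weighted estimate in which the leading effect of a distant agent, a common translation of the nearer ones, cancels.
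\end{rem}

\subsection{Main goal 2: the exact range of the quadratic theory}

An agent with natural velocity $\omega$ settles at a distance of order $|\omega|^{1/\beta}$. The appropriate size of $z=(x,\omega)$ is therefore
$$R(z):=1+|x|+|\omega|^{1/\beta}.$$
We call $\mu_0$ \emph{centered} if $\int z\,d\mu_0=0$. This can be arranged by a Galilean change of variables.

\medskip
\begin{mdframed}
{\bf Theorem II.} For centered $\mu_0\in\PP_2(\RR^{2d})$, the solution of \eqref{kinetic} converges in $W_{2,\nu}$ if and only if $\nu$ has a moment of order $2/\beta$. In that case, an approximation of $\mu_0$ in $W_2$ or $AW_2$ persists uniformly in time if and only if these moments converge. Under a bound on $\int R^m\,d\mu_0$ with $m>2$, the optimal decay rate is $t^{-\frac{m-2}{2\alpha}}$ and the optimal H\"older exponent of uniform-in-time stability is $\frac{m-2}{m-2\beta}$. See Theorems \ref{T-quad} and \ref{T-rates}.
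\end{mdframed}

\subsection{Main goal 3: the rate for independent samples}

Random data behave better than the worst case of Theorem II.

\medskip
\begin{mdframed}
{\bf Theorem III.} For independent samples of a law with a finite moment of explicit order, the centered particles stay within $O(N^{-1/2})$ of the mean-field characteristics in expectation, uniformly in time. If $d=1$ or $\alpha\le0.97$, the minimal condition $\int R^2\,d\mu_0<\infty$ of Theorem II suffices. See Theorem \ref{T-chaos}.
\end{mdframed}
\medskip

For $d\ge2$ and $\alpha$ closer to $1$ our proof needs a higher moment, and we do not know whether this is necessary. Theorems I and II hold for all $d\ge1$ and $\alpha\in(0,1)$.

\section{Preliminaries}\label{S-prelim}

Constants $c,C>0$ depend only on $\alpha,K,d$, unless we say otherwise. We write $\wedge,\vee$ for minimum and maximum. For a function $f$ of $z$ we set $f':=f(z')$, and time derivatives are denoted by dots. The bracket $\av{\cdot}$ integrates all the variables $z,z'$ against the initial datum $\mu_0$, while $\av{\cdot}'$ integrates only $z'$.

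\subsection{Transport distances}

The bounded-Lipschitz distance $d_{BL}$ metrizes narrow convergence. A coupling $\pi$ of $\mu,\tilde\mu\in\PP_2(\RR^{2d})$ is \emph{adapted} if, conditionally on $(\omega,\tilde\omega)$, it couples the disintegrations $\mu^\omega$ and $\tilde\mu^{\tilde\omega}$. The infimum of $\int|z-\tilde z|^2d\pi$ over all couplings is $W_2^2$, and over adapted couplings it is $AW_2^2$. If both $\omega$-marginals equal $\nu$, the infimum over couplings with $\omega=\tilde\omega$ is $W_{2,\nu}^2$. An adapted coupling stays adapted when each factor is pushed forward by a map that preserves $\omega$.

\subsection{The interaction force}

Set $A(0,0):=0$ and, for $(a,b)\ne(0,0)$,
$$A(a,b):=\int_0^1DF(\theta a+(1-\theta)b)\,d\theta.$$
This matrix is symmetric, $A(-a,-b)=A(a,b)$, and $F(a)-F(b)=A(a,b)(a-b)$.

\begin{lem}[Bounds on the force]\label{L-force}
For $(a,b)\neq(0,0)$, the ratio of any two eigenvalues of $A(a,b)$ is at most $1/\beta$, and
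\begin{equation}\label{A}
K(|a|\vee|b|)^{-\alpha}I\le A(a,b)\le C(|a|+|b|)^{-\alpha}I.
\end{equation}
In particular $F$ is monotone and $|F(a)-F(b)|\le C|a-b|^\beta$. Moreover,
\begin{gather}
|H(x,y)|\le C|x|^\beta,\qquad |H(x,y)-H(x,\tilde y)|\le C(|x|\wedge|y-\tilde y|)^\beta,\label{H1}\\
|H(x,y)-H(x,\tilde y)|\le C|x|\,|y-\tilde y|\,|y|^{-1-\alpha}\quad\text{if } 2(|x|+|y-\tilde y|)<|y|.\label{H2}
\end{gather}
\end{lem}

\begin{proof}
The eigenvalues of $DF(x)$ lie in $[K|x|^{-\alpha},K|x|^{-\alpha}/\beta]$. This gives the ratio and the lower bound. For the upper bound, integrate using
\begin{equation}\label{segment}
|\theta a+(1-\theta)b|\ge(|a|+|b|)\,|\theta-\theta_0|,\qquad\theta_0:=|b|/(|a|+|b|).
\end{equation}
The H\"older bound implies \eqref{H1}. The left side of \eqref{H2} is a second difference of $F$ over a parallelogram at distance at least $|y|/2$ from the origin, and $|D^2F(x)|\le C|x|^{-1-\alpha}$.
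\end{proof}

Hence $G[\mu]$ is monotone, vanishes at $0$, and is $\beta$-H\"older with a constant independent of $\mu$. If $\mu^j\to\mu$ narrowly, then $G[\mu^j]\to G[\mu]$ locally uniformly. If $\mu(|x|\le r)\ge\frac12$, then \eqref{A} gives
\begin{equation}\label{coercive}
(G[\mu](x)-G[\mu](y))\cdot(x-y)\ge\frac K2\big(r+(|x|\vee|y|)\big)^{-\alpha}|x-y|^2.
\end{equation}
Being continuous, strictly monotone and coercive, $G[\mu]$ is a homeomorphism of $\RR^d$.

\subsection{Solutions and confinement}

\begin{defi}[Solutions and equilibria]
A solution of \eqref{relative} is a narrowly continuous curve $(\mu_t)_{t\ge0}$ in $\PP(\RR^{2d})$ that satisfies the equation in distributions. An equilibrium is a measure $\mu\in\PP(\RR^{2d})$ concentrated on $\{\omega=G[\mu](x)\}$.
\end{defi}

Given a solution, Peano's theorem and monotonicity yield a unique global forward flow
$$\dot\Phi_t(z)=\omega-G[\mu_t](\Phi_t(z)),\qquad\Phi_0(z)=x,$$
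which satisfies
\begin{equation}\label{lip}
\Phi_t(0)=0,\qquad|\Phi_t(z)-\Phi_t(\tilde z)|\le|x-\tilde x|+t|\omega-\tilde\omega|.
\end{equation}
The superposition principle \cite[Theorem 3.4]{AC} states that a nonnegative solution of a continuity equation, whose field $\mathbf b$ satisfies $\int_0^T\!\int|\mathbf b|/(1+|z|)\,d\mu_t\,dt<\infty$, is a mixture of integral curves of $\mathbf b$. Here $|\mathbf b|/(1+|z|)$ is bounded. Thus every solution has the form $\mu_t=(\Phi_t,\omega)_\#\mu_0$.

\begin{rem}[The two frames]\label{R-frames}
If $\av{|z|^\beta}<\infty$, then $X_t:=\Phi_t+\int_0^t\av{F(\Phi_s)}\,ds$ solves
\begin{equation}\label{lagr}
\dot X=\omega-\av{F(X-X')}',
\end{equation}
the characteristic system of \eqref{kinetic}. For an empirical measure this is \eqref{particles}, which has forward uniqueness by monotonicity. If $\mu_0\in\PP_2(\RR^{2d})$ is centered, then $\av{X_t}=0$, so that $X_t=\hat\Phi_t:=\Phi_t-\av{\Phi_t}$. In this case $\hat\mu_t:=(\hat\Phi_t,\omega)_\#\mu_0$ is the unique solution of \eqref{kinetic} given by \cite[Theorem B]{PP}.
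\end{rem}

The next lemma localizes the diameter estimate of \cite[Section 5]{PP}. It uses only half of the mass.

\begin{lem}[Confinement]\label{L-confine}
Let $\ell\ge1$.
\begin{enumerate}[label=(\roman*)]
\item If $\mu_0(R\le\ell)\ge\frac12$, then for all $z$ and $t\ge0$,
$$|\Phi_t(z)|\le(|x|^\alpha-ct)_+^{1/\alpha}\vee C(\ell+|\omega|^{1/\beta}).$$
\item If $\mu$ is an equilibrium and $\mu(|\omega|^{1/\beta}\le\ell)\ge\frac12$, then $Y:=G[\mu]^{-1}$ satisfies $|Y(\omega)|\le C(\ell+|\omega|^{1/\beta})$ for all $\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix $C_0\ge1$ with $KC_0^\beta\ge12$. The function $r(t):=\max_{R(z)\le\ell}|\Phi_t(z)|$ is continuous, and $r(0)\le\ell$. Suppose that $r\le2C_0\ell$ on $[0,T]$. At times $t\le T$ when $|\Phi_t|\ge C_0(\ell\vee|\omega|^{1/\beta})$, inequality \eqref{coercive} with $y=0$ gives
$$\frac d{dt}|\Phi_t|\le|\omega|-\frac K6|\Phi_t|^\beta\le-\frac K{12}|\Phi_t|^\beta.$$
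This proves the bound on $[0,T]$ and shows that $r\le C_0\ell$ there. By continuity, $T$ is arbitrary.

(ii) Let $r$ be the maximum of $|Y|$ on $\{|\omega|^{1/\beta}\le\ell\}$. By \eqref{coercive}, $\frac K2(r+|Y|)^{-\alpha}|Y|\le|\omega|$. At a maximizer this gives $r\le C\ell$. Wherever $|Y|\ge r$ it gives $|Y|\le C|\omega|^{1/\beta}$.
\end{proof}

\section{Well-posedness for arbitrary data}\label{S-wp}

\begin{theo}[Theorem I: well-posedness]\label{T-wp}
Every $\mu_0\in\PP(\RR^{2d})$ generates a unique solution of \eqref{relative}. If $\mu_0^j\to\mu_0$ narrowly, then the flows $\Phi^j$ converge to $\Phi$ locally uniformly in $(t,z)$.
\end{theo}

\begin{proof}
Let $\Phi,\Psi$ be the flows of two solutions with datum $\mu_0$. Fix $T>0$, on which constants may now depend, and put
$$Z:=\Phi-\Psi,\qquad P(z):=1+|x|+|\omega|,\qquad w(z):=1+\sup_{t\le T}|Z_t(z)|.$$
By \eqref{lip} and \eqref{H1}, on $[0,T]$ we have $|\Psi_t|+w\le CP$ and $|\dot\Psi_t-\omega|\le CP^\beta$. The main point is to show that $w$ is bounded.

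\step{1}{Time spent in a ball.}
We claim that
\begin{equation}\label{occupation}
\big|\{t\in[0,T]:\ |\Psi_t(z)|\le s\}\big|\le Cs/P(z)\qquad\text{for all }s\ge1.
\end{equation}
This is trivial if $P$ is below any fixed constant or if $s\ge P/2$. Let $P$ be large and $s<P/2$. If $(1+T)|\omega|\ge P/4$, then $\dot\Psi_t\cdot\omega/|\omega|\ge cP$, which gives \eqref{occupation}. Otherwise $|\Psi_t|\ge P-1-(1+T)|\omega|-CP^\beta\ge P/2$, and the set is empty.

\step{2}{The difference is bounded.}
By the monotonicity of $G$,
$$w\le1+\av{J}',\qquad J(z,z'):=\int_0^T|H(\Psi_t,\Phi_t')-H(\Psi_t,\Psi_t')|\,dt.$$
We claim that
\begin{equation}\label{influence}
J\le C(w')^\beta\,(1\wedge P/P')^\beta.
\end{equation}
For $P'\le P$ this follows from \eqref{H1}. Let $P'>P$, and set $u:=P\wedge w'$ and $v:=P\vee w'\le CP'$. Choose $C_1\ge1$ such that $2(|\Psi_t|+|Z_t'|)\le C_1v$. We use \eqref{H1} when $|\Psi'_t|\le C_1v$, and \eqref{H2} when $2^kC_1v<|\Psi_t'|\le2^{k+1}C_1v$ for some $k\ge0$. By \eqref{occupation},
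$$J\le Cu^\beta\frac v{P'}+C\sum_{k\ge0}\frac{uv}{(2^kv)^{1+\alpha}}\,\frac{2^kv}{P'}\le C\frac{u^\beta v}{P'}=C\frac{(Pw')^\beta v^\alpha}{P'}.$$
Since $v\le CP'$, this proves \eqref{influence}.

Suppose that $w\le aP^\gamma$ everywhere, with $a\ge1$ and $\gamma\in[0,1]$. We have $(P')^{\gamma\beta}(1\wedge P/P')^\beta\le P^{\gamma\beta}$, so \eqref{influence} gives $w\le C_2a^\beta P^{\gamma\beta}$, with $C_2\ge1$ independent of $a$ and $\gamma$. Iterating from $\gamma=1$, we obtain $w\le C_2^{1/\alpha}$.

\step{3}{Uniqueness.}
We may now write
$$\dot Z=-\av{F(\Phi-\Phi')-F(\Psi-\Psi')}'-\av{F(\Phi)-F(\Psi)},$$
with bounded integrands. Symmetrization gives
$$\frac d{dt}\av{|Z-\av Z|^2}=-\av{(F(\Phi-\Phi')-F(\Psi-\Psi'))\cdot(Z-Z')}\le0.$$
Thus $Z_t=b(t):=\av{Z_t}$ holds $\mu_0$-a.e. Then $\dot b=-\av{F(\Psi+b)-F(\Psi)}$, so $b\cdot\dot b\le0$ and $b\equiv0$. The two solutions coincide.

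\step{4}{Existence and continuity.}
For finitely supported data, Peano's theorem gives a solution, which is global by \eqref{lip}. Let $\mu_0^j\to\mu_0$ be any data that admit solutions. By \eqref{lip} and \eqref{H1}, their flows are locally bounded and locally equi-Lipschitz in $(t,z)$. Hence a subsequence converges locally uniformly to some $\Phi$. Along it, $\mu_t^j\to\mu_t:=(\Phi_t,\omega)_\#\mu_0$ narrowly, and $G[\mu^j_t]\to G[\mu_t]$ locally uniformly. Passing to the limit in the integrated characteristic equation shows that $\mu_t$ is a solution with flow $\Phi$. This proves existence, and uniqueness gives convergence of the whole sequence.
\end{proof}

\section{Equilibria and the uniform-in-time mean-field limit}\label{S-long}

\begin{theo}[Theorem I: long-time behavior]\label{T-long}
~
\begin{enumerate}[label=(\roman*)]
\item (Equilibria) Every $\nu\in\PP(\RR^d)$ is the $\omega$-marginal of exactly one equilibrium $\mu^\nu_\infty$. It equals $(Y^\nu(\omega),\omega)_\#\nu$, where $Y^\nu:=G[\mu_\infty^\nu]^{-1}$.
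\item (Convergence) For every tight set $\mathcal K\subset\PP(\RR^{2d})$ and every $n_0\ge1$,
$$\lim_{t\to\infty}\ \sup_{\mu_0\in\mathcal K}\ \sup_{R(z)\le n_0}|\Phi_t(z)-Y^\nu(\omega)|=0,$$
where $\Phi$ is the flow and $\nu$ the $\omega$-marginal of $\mu_0$. In particular, $\mu_t\to\mu_\infty^\nu$ narrowly.
\item (Uniform mean-field limit) If $\mu_0^j\to\mu_0$ narrowly and $z^j\to z$, then
$$\sup_{t\ge0}|\Phi^j_t(z^j)-\Phi_t(z)|\to0\qquad\text{and}\qquad\sup_{t\ge0}d_{BL}(\mu^j_t,\mu_t)\to0.$$
\end{enumerate}
\end{theo}

\begin{proof}
~
\step{0}{Existence of equilibria.}
Let first $\nu=\sum_ip_i\delta_{\omega_i}$ be finitely supported, with mean $\bar\omega$. The function
$$\frac K2\sum_{i,k}p_ip_kW(y_i-y_k)-\sum_ip_i(\omega_i-\bar\omega)\cdot y_i$$
is translation invariant and coercive modulo translations. At a minimizer, the homeomorphism $g(x):=\sum_kp_kF(x-y_k)$ satisfies $g(y_i)=\omega_i-\bar\omega$. With $a:=g^{-1}(-\bar\omega)$, the measure $\sum_ip_i\delta_{(y_i-a,\omega_i)}$ is an equilibrium.

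In general, take finitely supported $\nu^j\to\nu$. Their equilibria $\mu^j$ are tight by Lemma \ref{L-confine}(ii), so a subsequence converges to some $\mu$. Each point of the support of $\mu$ is a limit of points in the supports of the $\mu^j$, and $G[\mu^j]\to G[\mu]$ locally uniformly. Hence $\mu$ is an equilibrium with marginal $\nu$.

\step{1}{Coarse localization.}
Fix a tight set $\mathcal K$ and put $h(s):=\sup_{\mu_0\in\mathcal K}\av{(1\wedge R/s)^\beta}$. Then $\mu_0(R>s)\le h(s)$, and $h(s)\to0$ as $s\to\infty$. Fix $\ell\ge1$ with $h(\ell)\le\frac12$. Constants may now depend on $\ell$, but not on the parameters $L\ge1$ and $n\ge\ell$ below. All times that we choose will be uniform over $\mathcal K$.

Let $\mu_0\in\mathcal K$, and let $\mu_\infty$ be \emph{any} equilibrium with the same marginal $\nu$. Write
$$G_\infty:=G[\mu_\infty],\qquad X:=\Phi_t(z),\qquad Y:=G_\infty^{-1}(\omega),\qquad Z:=X-Y,$$
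$$\varrho:=L\vee|Y|,\qquad B:=\{R\le n\},\qquad B_0:=\{R\le\ell\}.$$
Since $\omega=G_\infty(Y)=\av{H(Y,Y')}'$, we have
\begin{equation}\label{Zdot}
\dot Z=-\av{H(X,X')-H(Y,Y')}'.
\end{equation}
By Lemma \ref{L-confine}, $|X|+|Y|\le CR$ everywhere. As $|\omega|\le C|Y|^\beta$, the same lemma gives $|X|\le C\varrho$ on $B$ for $t\ge t_n:=Cn^\alpha$. For such $z$ and $t$, \eqref{coercive} and \eqref{H1} yield
\begin{equation}\label{pointwise}
\frac d{dt}|Z|\le-c\varrho^{-\alpha}|Z|+|G[\mu_t](Y)-G_\infty(Y)|\le-c\varrho^{-\alpha}|Z|+C\av{(\varrho\wedge|Z'|)^\beta}'.
\end{equation}
The last term is at most $C\varrho^\beta h(L)$. Therefore $|Z|\le C\varrho\,(h(L)+e^{-c\varrho^{-\alpha}(t-t_n)})$, where $\varrho\le L+Cn$ on $B$. Consequently there is $L_0$, independent of $n$, such that for each $L\ge L_0$ and some $T=T(n,L)\ge t_n$,
\begin{equation}\label{coarse}
|Z|\le\varrho/8\qquad\text{on $B$, for all }t\ge T.
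\end{equation}
Enlarging $L_0$, we also have $\varrho=L$ on $B_0$. From now on $L\ge L_0$ and $t\ge T$.

\step{2}{A weighted energy.}
Define
$$\chi:=\frac L\varrho\,\mathbf 1_B,\qquad b(t):=\frac{\av{\chi^2Z}}{\av{\chi^2}},\qquad U:=Z-b,\qquad V:=\chi U,$$
$$E(t):=\av{|V|^2},\qquad D(t):=\av{\varrho^{-\alpha}|V|^2}.$$
Since $\chi=1$ on $B_0$, we have $\av\chi\ge\av{\chi^2}\ge\frac12$. By \eqref{coarse}, $|b|\le L/4$, $|U|\le\varrho$ on $B$, and $|V|\le L$. The choice of $b$ gives the cancellation
\begin{equation}\label{cancel}
\av{\chi^2U}=0.
\end{equation}
Hence $\dot E=2\av{\chi^2U\cdot\dot Z}$, into which we insert \eqref{Zdot}. By \eqref{H1}, the points $z'\notin B$ contribute at most $CL^2h(n)$. For $z'\in B$ we write
$$H(X,X')-H(Y,Y')=A(U-U')+F(X')-F(Y'),\qquad A:=A(X-X',Y-Y').$$
The terms that depend only on $z'$ drop out by \eqref{cancel}. We symmetrize the rest and use the identity underlying nonlocal Caccioppoli estimates,
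$$(\chi^2U-(\chi')^2U')\cdot A(U-U')=(V-V')\cdot A(V-V')-(\chi-\chi')^2\,U\cdot AU'.$$
Writing $\av\cdot_B$ for the integral over $B\times B$, we obtain
\begin{equation}\label{energy}
\dot E\le-Q+\Gamma+CL^2h(n),
\end{equation}
where $Q:=\av{(V-V')\cdot A(V-V')}_B$ and $\Gamma:=\av{(\chi-\chi')^2\,U\cdot AU'}_B$.

\step{3}{The dissipation satisfies $Q\ge cD$.}
Let $z\in B$ and $z'\in B_0$. By \eqref{A} and \eqref{coarse}, $A\ge c\varrho^{-\alpha}I$, unless $X=X'$ and $Y=Y'$, in which case $V=V'$. Let $\bar V$ be the mean of $V$ over $B_0$. Jensen's inequality gives
$$Q\ge c\bar D,\qquad\bar D:=\av{\mathbf 1_B\,\varrho^{-\alpha}|V-\bar V|^2}.$$
By \eqref{cancel} we have $\av{\chi V}=0$. Since $\chi^2\varrho^\alpha\le L^\alpha$,
$$\tfrac12|\bar V|\le|\av{\chi(V-\bar V)}|\le L^{\alpha/2}\bar D^{1/2}.$$
Therefore $D\le2\bar D+2L^{-\alpha}|\bar V|^2\le10\bar D$.

\step{4}{The commutator $\Gamma$ is small.}
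By symmetry, $\Gamma$ is twice the contribution of $\{\varrho<\varrho'\}$. This set lies in $\{\varrho'>L\}$, where $\varrho'=|Y'|$. There the matrix $A':=A(X',Y')$ satisfies $|A'|\le C(\varrho')^{-\alpha}$. As $A'$ depends only on $z'$, \eqref{cancel} allows us to subtract it:
$$\Gamma=2\av{\mathbf 1_{\varrho'>L}\,U\cdot\mathsf MU'}_B,\qquad\mathsf M:=\mathbf 1_{\varrho<\varrho'}(\chi-\chi')^2A-\chi^2A'.$$
We claim that, for $z,z'\in B$ with $\varrho'>L$,
\begin{equation}\label{kernel}
|\mathsf M|\le C\chi\chi'\,(\varrho\vee\varrho')^{-\alpha}.
\end{equation}
We use $\chi\varrho=\chi'\varrho'=L$ and distinguish three cases.
\begin{itemize}
\item If $\varrho\ge\varrho'$, then $|\mathsf M|\le C\chi^2(\varrho')^{-\alpha}=C\chi\chi'(\varrho')^\beta/\varrho\le C\chi\chi'\varrho^{-\alpha}$.
\item If $\varrho'/4\le\varrho<\varrho'$, then $\chi\le4\chi'$ and $\chi-\chi'=\chi(\varrho'-\varrho)/\varrho'$. Also $|Y-Y'|\ge\varrho'-\varrho$, so $|A|\le C(\varrho'-\varrho)^{-\alpha}$ by \eqref{A}. Both terms of $\mathsf M$ are thus at most $C\chi^2(\varrho')^{-\alpha}$.
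\item If $\varrho<\varrho'/4$, write $\mathsf M=\chi^2(A-A')-\chi'(2\chi-\chi')A$ and $A=A(X'-X,Y'-Y)$. By \eqref{coarse}, points of the segment $[Y',X']$ have norm at least $7\varrho'/8$, and points of $[Y,X]$ have norm at most $9\varrho/8<3\varrho'/8$. The bounds on $DF$ and $D^2F$ give $|A|\le C(\varrho')^{-\alpha}$ and $|A-A'|\le C\varrho(\varrho')^{-1-\alpha}$. Finally, $\chi^2\varrho/\varrho'=\chi\chi'$.
\end{itemize}
This proves \eqref{kernel}. By the Cauchy--Schwarz inequality and $|Y|\le CR$,
$$|\Gamma|\le C\av{\varrho^{-\alpha/2}|V|}\,\av{\mathbf 1_{\varrho>L}\,\varrho^{-\alpha/2}|V|}\le Ch(cL)^{1/2}D.$$
We now fix $L$, independently of $n$, so large that $|\Gamma|\le Q/2$. From here on constants may depend on $L$, and \eqref{energy} becomes
\begin{equation}\label{decay}
\dot E\le-cD+Ch(n).
\end{equation}

\step{5}{Convergence up to a translation.}
For $s\ge L$ we have $E\le s^\alpha D+L^2h(cs)$. Thus \eqref{decay} gives
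\begin{equation}\label{Esmall}
E(t)\le C\big(e^{-cs^{-\alpha}(t-T)}+h(cs)+s^\alpha h(n)\big).
\end{equation}
For $1\le k\le n$ we have $\chi\ge c/k$ on $\{R\le k\}$, whence
$$\sigma(t):=\av{(1\wedge|U|)^\beta}\le h(k)+C(k^2E(t))^{\beta/2}.$$
Let $\delta\in(0,1)$. We choose first $k$, then $s$, then $n\ge n_0\vee k\vee\ell$, and finally $T_1\ge T$, each large enough. By \eqref{Esmall}, this ensures that $\sigma\le\delta$ for $t\ge T_1$.

\step{6}{The translation vanishes.}
The definition of $H$ gives $\av{H(X,Y'+b)}'=G_\infty(X-b)-G_\infty(-b)$. Moreover $X'=Y'+b+U'$, so \eqref{H1} shows that this quantity differs from $G[\mu_t](X)$ by at most $C\varrho^\beta\sigma$ on $B$. Since $X-b=Y+U$ and $\dot Z=G_\infty(Y)-G[\mu_t](X)$, we get on $B$
$$|\dot Z-G_\infty(-b)|\le C|U|^\beta+C\varrho^\beta\sigma\le C\varrho^\beta\big((1\wedge|U|)^\beta+\sigma\big).$$
Averaging with the weight $\chi^2$ and using $\chi^2\varrho^\beta\le L^\beta$, we find $|\dot b-G_\infty(-b)|\le C\sigma$. By \eqref{coercive} and $|b|\le L/4$, we have $b\cdot G_\infty(-b)\le-c|b|^2$. Hence $|b|\le C\delta$ after some time $T_2\ge T_1$.

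From then on, the last term in \eqref{pointwise} is at most $C\varrho^\beta(\sigma+|b|^\beta)\le C\varrho^\beta\delta^\beta$. Thus $|Z|\le C\varrho\,\delta^\beta$ on $B$ after some time $T_3$. In particular $|Z|\le Cn_0\delta^\beta$ on $\{R\le n_0\}$, with $C$ independent of $\delta$ and $n$. This proves the limit in (ii) for every choice of $\mu_\infty$. Since $\Phi_t(z)$ has only one limit, the equilibrium is unique, and (i) follows too.

\step{7}{Proof of (iii).}
The set $\{\mu_0^j\}_j\cup\{\mu_0\}$ is tight. By (ii), for each $\varepsilon>0$ there is a time $T_\varepsilon$ after which each of the curves $\Phi^j_t(z^j)$ and $\Phi_t(z)$ oscillates by at most $\varepsilon$. Theorem \ref{T-wp} on $[0,T_\varepsilon]$ then gives $\limsup_j\sup_t|\Phi_t^j(z^j)-\Phi_t(z)|\le2\varepsilon$. For the second limit, use Skorokhod's theorem to take random variables $z^j\to z$ with laws $\mu_0^j$ and $\mu_0$, and apply dominated convergence.
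\end{proof}

\section{Optimal moments and rates in quadratic distances}\label{S-quad}

In this section all data are centered and belong to $\PP_2(\RR^{2d})$, and $\hat\mu_t$ is the solution of \eqref{kinetic} described in Remark \ref{R-frames}. The symbol $\dist$ stands for either $W_2$ or $AW_2$.

\subsection{The critical moment}

If $\nu\in\PP_{2/\beta}(\RR^d)$, then $\av{R^2}<\infty$, and $Y=Y^\nu(\omega)$ is square integrable by Lemma \ref{L-confine}. Averaging the identity $\omega=\av{F(Y-Y')}'+\av{F(Y)}$ shows that $\av{F(Y)}=0$. Hence $Y-\av Y$ is a stationary solution of \eqref{lagr}, and we set $\hat\mu_\infty:=(Y-\av Y,\omega)_\#\nu$. Its fibers are Dirac masses, so
\begin{equation}\label{exact}
W_{2,\nu}^2(\hat\mu_t,\hat\mu_\infty)=\av{|\hat\Phi_t-Y+\av Y|^2}.
\end{equation}

\begin{theo}[Theorem II: necessary and sufficient conditions]\label{T-quad}
~
\begin{enumerate}[label=(\roman*)]
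\item If $\nu\in\PP_{2/\beta}(\RR^d)$, then $W_{2,\nu}(\hat\mu_t,\hat\mu_\infty)\to0$. Otherwise $\int|x|^2d\hat\mu_t\to\infty$. In the latter case \eqref{kinetic} has no stationary solution in $\PP_2(\RR^{2d})$ with marginal $\nu$, and no centered particle solution stays at bounded $W_2$ distance from $\hat\mu_t$.
\item Let $\nu\in\PP_{2/\beta}(\RR^d)$ and $\dist(\mu_0^j,\mu_0)\to0$. Then
$$\sup_{t\ge0}\dist(\hat\mu^j_t,\hat\mu_t)\to0\quad\Longleftrightarrow\quad\int|\omega|^{2/\beta}d\nu^j\to\int|\omega|^{2/\beta}d\nu.$$
\end{enumerate}
\end{theo}

\begin{proof}
(i) We know that $\Phi_t\to Y$ pointwise and that $|\Phi_t|\le CR$, with $C$ depending on $\mu_0$. The first claim follows from \eqref{exact} by dominated convergence. For the second, the H\"older continuity of $G$ gives $|\omega-\omega'|\le C|Y-Y'|^\beta$. By Fatou's lemma,
$$\liminf_{t\to\infty}2\int|x|^2d\hat\mu_t=\liminf_{t\to\infty}\av{|\Phi_t-\Phi'_t|^2}\ge c\av{|\omega-\omega'|^{2/\beta}}=\infty.$$
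The remaining claims follow, since centered particle solutions are bounded.

(ii) Assume that the moments converge. Choose couplings $\pi^j$ of $\mu_0$ and $\mu_0^j$ with $\int|z-\tilde z|^2d\pi^j\to0$, adapted if $\dist=AW_2$. By Theorem \ref{T-long}(iii) and tightness, $\sup_t|\Phi_t(z)-\Phi^j_t(\tilde z)|\to0$ in $\pi^j$-probability. This quantity is at most $C(R(z)+R(\tilde z))$, with $C$ independent of $j$. The squares of these bounds are uniformly integrable for large $j$, so the convergence holds in mean square. Subtracting the means does not increase the $L^2$ norm. Pushing $\pi^j$ forward gives the claim.

Conversely, assume uniform convergence. By (i), $\nu^j\in\PP_{2/\beta}(\RR^d)$ for large $j$, and letting $t\to\infty$ gives $W_2(\hat\mu^j_\infty,\hat\mu_\infty)\to0$. Thus $|x|^2$ is uniformly integrable under the $\hat\mu_\infty^j$. On their supports $|\omega|=|F*\rho^j_\infty(x)|\le C(1+|x|)^\beta$, where $\rho_\infty^j$ is the $x$-marginal. Hence $|\omega|^{2/\beta}$ is uniformly integrable as well, and the moments converge.
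\end{proof}

\subsection{Sharp rates}

We combine the contractivity computation of \cite[Section 5]{PP} with a splitting of the tails, in the manner of weak Poincar\'e inequalities \cite{RW}. A related splitting is used for flocking in \cite{HW,HWY}.

\begin{lem}[Contractivity up to tails]\label{L-tails}
Let $X,\tilde X$ be square integrable, mean-zero solutions of \eqref{lagr} on a common probability space, with natural velocities $\omega,\tilde\omega$. Put $y:=\av{|X-\tilde X|^2}$, $\delta^2:=\av{|\omega-\tilde\omega|^2}$ and $S:=|X|\vee|\tilde X|$. Then, for all $s>0$,
$$\dot y\le-cs^{-\alpha}y+Cs^{-\alpha}\av{S^2\mathbf 1_{S>s}}+Cs^\alpha\delta^2.$$
\end{lem}

\begin{proof}
With $Z:=X-\tilde X$ and $A:=A(X-X',\tilde X-\tilde X')$, symmetrization and \eqref{A} give
$$\dot y\le-\av{(Z-Z')\cdot A(Z-Z')}+2\delta\sqrt y\le-K(2s)^{-\alpha}\av{|Z-Z'|^2\mathbf 1_{S\vee S'\le s}}+2\delta\sqrt y.$$
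Since $\av{|Z-Z'|^2}=2y$ and $|Z-Z'|\le4(S\vee S')$, the last bracket is at least $2y-32\av{S^2\mathbf 1_{S>s}}$. We conclude by Young's inequality.
\end{proof}

\begin{theo}[Theorem II: optimal rates]\label{T-rates}
Let $m>2$, and let $\mathcal K_{m,M}$ be the set of centered data with $\av{R^m}\le M$. There is $C=C(\alpha,K,d,m,M)$ such that, for all $\mu_0,\mu_0^1,\mu_0^2\in\mathcal K_{m,M}$,
\begin{gather}
W_{2,\nu}(\hat\mu_t,\hat\mu_\infty)\le C(1+t)^{-\frac{m-2}{2\alpha}},\label{rate}\\
\sup_{t\ge0}\dist(\hat\mu_t^1,\hat\mu_t^2)\le C\dist(\mu_0^1,\mu_0^2)^{\frac{m-2}{m-2\beta}}.\label{holder}
\end{gather}
If $M\ge2^{m+1}$, neither exponent can be increased.

Moreover, let $\mu_0\in\PP_2(\RR^{2d})$ be centered, with $\nu$ compactly supported. Then $W_{2,\nu}(\hat\mu_t,\hat\mu_\infty)$ decays exponentially if and only if $\av{e^{\varepsilon|x|^\alpha}}<\infty$ for some $\varepsilon>0$.
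\end{theo}

\begin{proof}
~
\step{1}{Upper bounds.}
For \eqref{rate} we apply Lemma \ref{L-tails} to $\hat\Phi_t$ and $Y-\av Y$. For \eqref{holder} we apply it to the two centered flows over a coupling of the data, adapted if $\dist=AW_2$. In both cases Lemma \ref{L-confine}, with $\ell=(2M)^{1/m}$, gives $\av{S^m}\le C$. Hence
\begin{equation}\label{ode}
\dot y\le-cs^{-\alpha}\big(y-Cs^{2-m}-Cs^{2\alpha}\delta^2\big).
\end{equation}
If $\delta=0$, we choose $s$ at each time so that $Cs^{2-m}=y/2$. Then $\dot y\le-cy^{1+\alpha/(m-2)}$, which gives \eqref{rate}. For \eqref{holder}, let $\eta^2:=y(0)+\delta^2\le C$ be the cost of the coupling, which we may assume positive. With $s=\eta^{-2/(m-2\beta)}$, \eqref{ode} gives $y+\delta^2\le\eta^2+C\eta^{2(m-2)/(m-2\beta)}$ for all times. Now take the infimum over couplings.

\step{2}{Optimality.}
Let $s\ge2$ and $p:=s^{-m}$. Put mass $p$ at $(1-p)(\xi,w)$ and mass $1-p$ at $-p(\xi,w)$. This is a centered solution of \eqref{kinetic} when
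\begin{equation}\label{two}
\dot\xi=w-F(\xi).
\end{equation}
Both choices below satisfy $\av{R^m}\le2^{m+1}$.

First take $w=0$ and $|\xi(0)|=s$. Then $\hat\mu_\infty=\delta_{(0,0)}$ and $|\xi|^\alpha=(s^\alpha-\alpha Kt/\beta)_+$. At $t=\beta s^\alpha/(2\alpha K)$ the distance to equilibrium is at least $cs^{1-m/2}\ge ct^{-(m-2)/(2\alpha)}$.

Next take $\xi(0)=0$ and $|w|=s^\beta$, so that $|\xi(t)|\to(\beta/K)^{1/\beta}s$. The distance to the stationary solution $\delta_{(0,0)}$ is initially at most $s^{\beta-m/2}$ and eventually at least $cs^{1-m/2}$. Letting $s\to\infty$ shows that both exponents are optimal.

\step{3}{Exponential decay.}
Here constants depend on $\mu_0$. The quantities $\omega$, $Y$ and $\av{\Phi_t}$ are bounded, so Lemma \ref{L-confine} gives $S\le C_1+(|x|^\alpha-ct)_+^{1/\alpha}$. Lemma \ref{L-tails} with $s=C_1$ yields
$$\dot y\le-cy+C\av{R^2\mathbf 1_{|x|^\alpha>ct}},$$
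which proves sufficiency. Conversely, $|\dot\Phi_t|\le C(1+|\Phi_t|)^\beta$ implies $(1+|\Phi_t|)^\alpha\ge|x|^\alpha-Ct$. By \eqref{exact}, $y(t)\ge\mu_0(|x|^\alpha\ge C(1+t))$, which proves necessity.
\end{proof}

\begin{rem}[Compact support]
For compactly supported data, $S$ is bounded and Lemma \ref{L-tails} reduces to $\dot y\le-cy+C\delta^2$. Up to constants, this is the contractivity and Lipschitz stability of \cite[Theorem B]{PP}, now also in $W_2$. The rate printed there is $2KD_0^{-\alpha}$, where $D_0$ bounds the diameter. It should read $KD_0^{-\alpha}$, as a factor $\frac12$ is dropped after the symmetrization. Indeed, nearby collinear solutions of \eqref{two} with $w=0$ approach each other at the rate $K|\xi|^{-\alpha}$.
\end{rem}

\section{Uniform propagation of chaos}\label{S-chaos}

Set $m_\alpha:=0$ if $d=1$, and $m_\alpha:=\alpha(1-\sqrt\beta)^2/(2\sqrt\beta)$ if $d\ge2$. Note that $m_\alpha<2$ whenever $\alpha\le0.97$.

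\begin{theo}[Theorem III: independent samples]\label{T-chaos}
Let $\mu_0$ be centered, with $\int R^md\mu_0<\infty$ for some $m\ge2$ such that $m>m_\alpha$. Let $z_1,\dots,z_N$ be independent with law $\mu_0$. Let $x_i(t)$ solve \eqref{particles} with these data, and let $\bar x(t)$ be their mean. Then
$$\sup_{t\ge0}\ \mathbb E\Big[\Big(\frac1N\sum_{i=1}^N|x_i(t)-\bar x(t)-\hat\Phi_t(z_i)|^2\Big)^{1/2}\Big]\le\frac C{\sqrt N},$$
with $C$ independent of $N$.
\end{theo}

The proof uses the coupling of {\sc A.-S. Sznitman} \cite{Sz}. It also uses the fact, known for elliptic operators \cite{CM,CD}, that a bound on the eigenvalue ratio gives dissipativity in $L^q$ for some $q>2$.

\begin{proof}
Constants may depend on $\mu_0$ and $m$. Brackets and the norms $\|\cdot\|_p$ now refer to averages over the particles. By the assumption on $m$, we can fix $q$ with
\begin{equation}\label{q}
2+\frac{2\alpha}m<q\le3\wedge\frac2\beta,\qquad\text{and, if }d\ge2,\qquad\frac{q-2}q<\frac{2\sqrt\beta}{1+\beta}.
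\end{equation}

\step{1}{A linear equation for the error.}
Put $X_i:=x_i-\bar x$, $\tilde X_i:=\hat\Phi_t(z_i)$, $R_i:=R(z_i)$, $\Lambda:=\|R\|_m\ge1$ and $S_i:=R_i+\Lambda$. Lemma \ref{L-confine} gives $|\tilde X_i|\le CR_i$. Applied to the empirical measure with $\ell=2\Lambda$, it gives $|X_i|\le CS_i$. The error $Z:=X-\tilde X+\av{\tilde X}$ has mean zero, vanishes at $t=0$, and solves
\begin{equation}\label{linear}
\dot Z=-\av{A(Z-Z')}'+f-\av f,\qquad f_i:=F*\rho_t(\tilde X_i)-\frac1N\sum_kF(\tilde X_i-\tilde X_k).
\end{equation}
Here $A:=A(X-X',\tilde X-\tilde X')$, and $\rho_t$ is the $x$-marginal of $\hat\mu_t$.

To obtain bounded coefficients, let $\eta\in(0,1)$ and replace $A$ by $K\eta^{-\alpha}I$ whenever both of its arguments have norm less than $\eta$. Then \eqref{linear} still holds after adding a mean-zero term $O(\eta^\beta)$ to $f$, and $A\ge c(S+S')^{-\alpha}I$ everywhere. The constants below do not depend on $\eta$.

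\step{2}{Linear estimates.}
Let $\zeta$ be a mean-zero solution of \eqref{linear} with some forcing $g$ in place of $f$, and let $p\in\{2,q\}$. Integrating along a segment, we can write
$$|\zeta|^{p-2}\zeta-|\zeta'|^{p-2}\zeta'=\mathsf B(\zeta-\zeta').$$
The matrix $\mathsf B$ is symmetric, its eigenvalue ratio is at most $p-1$, and $\mathsf B\ge c|\zeta-\zeta'|^{p-2}I$ by \eqref{segment}.

A positive definite matrix with eigenvalue ratio at most $k$ is a multiple of a matrix within $\frac{k-1}{k+1}$ of the identity in operator norm. It therefore turns vectors by at most $\arcsin\frac{k-1}{k+1}$. If $d\geq2$, the angle between $Au$ and $\mathsf Bu$ is thus at most $\arcsin\frac{1-\beta}{1+\beta}+\arcsin\frac{p-2}p$, which is less than $\pi/2$ by \eqref{q}. If $d=1$ it is zero. Hence $Au\cdot\mathsf Bu\ge c|Au||\mathsf Bu|$, and symmetrization gives
$$\frac d{dt}\av{|\zeta|^p}\le-c\av{(S+S')^{-\alpha}|\zeta-\zeta'|^p}+p\av{|\zeta|^{p-1}|g-\av g|}.$$
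Since $\av S\le2\Lambda\le2S$, the inequalities of H\"older and Jensen yield
$$|\zeta|^p\le\big(\av{|\zeta-\zeta'|}'\big)^p\le(3S)^\alpha\av{(S+S')^{-\alpha}|\zeta-\zeta'|^p}'.$$
Also $\av{S^{\alpha(p-1)}}\le(2\Lambda)^{\alpha(p-1)}\le(2S)^{\alpha(p-1)}$, because $\alpha(p-1)\le m$. By Young's inequality,
\begin{equation}\label{Lp}
\frac d{dt}\av{|\zeta|^p}\le-c\av{S^{-\alpha}|\zeta|^p}+C\av{S^{\alpha(p-1)}|g|^p}.
\end{equation}

Suppose that $g=0$ after time $t_0$. From then on $\|\zeta\|_q$ is nonincreasing. With $\gamma:=m(1-2/q)$, the inequalities of H\"older and Markov give
$$\|\zeta\|_2^2\le s^\alpha\av{S^{-\alpha}|\zeta|^2}+(2\Lambda/s)^\gamma\|\zeta(t_0)\|_q^2\qquad\text{for all }s>0.$$
We insert this in \eqref{Lp} with $p=2$ and choose $s$ as after \eqref{ode}. The result is
\begin{equation}\label{free}
\|\zeta(t)\|_2\le C\Lambda^{\gamma/2}(1+t-t_0)^{-\gamma/(2\alpha)}\|\zeta(t_0)\|_q.
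\end{equation}

Now fix $t$, and let $I_k:=\{\tau\in[0,t]:\ 2^k\le1+t-\tau<2^{k+1}\}$ for $k\ge0$. By linearity, $Z$ is the sum of the solutions with forcings $f\mathbf 1_{I_k}$ and zero initial data. To the $k$th one we apply \eqref{Lp} with $p=q$ on $I_k$, and \eqref{free} afterwards. Letting $\eta\to0$, we obtain for the original $f$
\begin{equation}\label{dyadic}
\|Z(t)\|_2\le C\Lambda^{\gamma/2}\sum_{k\ge0}2^{-k\gamma/(2\alpha)}\Big(\int_{I_k}\av{S^{\alpha(q-1)}|f|^q}\,d\tau\Big)^{1/q}.
\end{equation}

\step{3}{The size of the fluctuations.}
Write
$$f_i=f_i^0+\frac1NF*\rho_t(\tilde X_i),\qquad f_i^0:=\frac1N\sum_{k\ne i}\big(F*\rho_t(\tilde X_i)-F(\tilde X_i-\tilde X_k)\big).$$
Given $z_i$, the summands are independent and centered. They are bounded by $CR_k^\beta$, since $F$ is $\beta$-H\"older. As $\beta q\le2$, the Marcinkiewicz--Zygmund inequality gives $\mathbb E[|f^0_i|^q\,|\,z_i]\le CN^{-q/2}$ at all times. The remaining term of $f_i$ is at most $CR_i^\beta/N\le C\Lambda^\beta N^{-1/2}$, because $R_i\le\sqrt N\Lambda$. Using $S\le2\Lambda R$, we find
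$$\av{S^{\alpha(q-1)}|f|^q}\le C\Lambda^{q-\alpha}\Theta,\qquad\Theta:=\av{R^{\alpha(q-1)}(|f^0|^q+N^{-q/2})},\qquad\mathbb E\,\Theta\le CN^{-q/2}.$$
Take expectations in \eqref{dyadic} and apply H\"older's inequality with exponents $q/(q-1)$ and $q$. The power of $\Lambda$ that appears is
$$\frac{m(q-2)/2+q-\alpha}{q-1}\le m,$$
and $\mathbb E\,\Lambda^m=\int R^md\mu_0$. Since $|I_k|\le2^k$,
$$\mathbb E\|Z(t)\|_2\le\frac C{\sqrt N}\sum_{k\ge0}2^{-k(\frac\gamma{2\alpha}-\frac1q)}.$$
The series converges because $q>2+2\alpha/m$. Finally $X-\tilde X=Z-\av{\tilde X}$, and $\mathbb E|\av{\tilde X}|\le CN^{-1/2}$, because the $\tilde X_i$ are independent and centered with variance bounded in time.
\end{proof}

\end{document}
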